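\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Exact moment growth and intermittency fronts for nonlinear fractional stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foondun, Liu and Omaba showed that the second moment of the solution to $\partial_t u=-(-\Delta)^{\alpha/2}u+\lambda\sigma(u)\dot F$ lies between two exponentials in time. We identify the growth rate of every moment of real order $p>1$ when $\sigma(z)/z$ has a limit at infinity: it is the rate of the linear equation with that slope. Without such a limit the rate need not exist, and we give optimal bounds for integer moments. For $\alpha<2$ and localised initial data we determine $\E u_t(x)^p$ up to a factor $e^{o(t)}$, uniformly in $x\in\R^d$. The answer involves $\sigma$ only through its slopes at zero and at infinity. It follows that the upper and lower growth indices of exponential type coincide, which answers a question of Chen and Dalang.
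\end{abstract}

\section{Introduction and main results.}

The subject of this paper is the equation
\begin{equation}\label{main}
\frac{\partial u_t(x)}{\partial t}=-(-\Delta)^{\alpha/2}u_t(x)+\lambda\sigma(u_t(x))\dot F(t,x),\qquad x\in\R^d,\ t>0,
\end{equation}
where $0<\alpha\le2$ and $\lambda>0$. The noise is centred and Gaussian with covariance $\delta_0(t-s)f(x-y)$. We treat two cases together:
\begin{itemize}
\item \emph{Riesz noise}: $f(x)=|x|^{-\beta}$ with $0<\beta<\alpha\wedge d$;
\item \emph{white noise}: $f=\delta_0$ and $d=1<\alpha$, in which case we put $\beta=1$.
\end{itemize}
The function $\sigma$ is Lipschitz and satisfies $l_\sigma z\le\sigma(z)\le L_\sigma z$ for $z\ge0$, with $l_\sigma>0$. The initial function $u_0$ is bounded, nonnegative, and positive on a set of positive measure. Writing $p_t$ for the fractional heat kernel and $\sG_t\phi:=p_t*\phi$, we understand \eqref{main} in the mild sense of \cite{Walsh,Dalang}:
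\begin{equation}\label{mild}
u_t(x)=\sG_tu_0(x)+\lambda\int_0^t\int_{\R^d}p_{t-s}(x-y)\sigma(u_s(y))\,F(\d s\,\d y).
\end{equation}
The solution is nonnegative. Throughout,
\[
\nu:=\frac{2\alpha}{\alpha-\beta}.
\]

The main theorem of Foondun, Liu and Omaba \cite{FLO} states that, for large $t$,
\begin{equation}\label{flo}
\tilde c\,e^{\tilde c'\lambda^\nu t}\le\inf_{x\in B(0,t^{1/\alpha})}\E u_t(x)^2\le\sup_{x\in\R^d}\E u_t(x)^2\le c\,e^{c'\lambda^\nu t}.
\end{equation}
Chen and Dalang \cite{CD} proved exponential growth for white noise independently. Later, Foondun, Joseph and Li \cite{FJL} proved a comparison theorem which places the integer moments between those of the linear equations with slopes $l_\sigma$ and $L_\sigma$. This gives the order of the rate in $p$, but leaves a gap whenever $\sigma$ is nonlinear. Much more is known for the linear equation. See \cite{HLN,CHSS} for variational formulas, \cite{DT,GL} for all real moments when $\alpha=2$ and the noise is white, and the recent paper \cite{BCCK} for the existence of all rates of order $p\ge1$ when the operator generates a diffusion. As far as we know, exact rates for nonlinear $\sigma$ have been available only where the moment equation closes, as it does for $p=2$, white noise and $\sigma^2$ quadratic \cite{CD}.

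Our aim is to close this gap, and to replace the ball in \eqref{flo} by all of $\R^d$. The results are expressed through one function. Let $Z$ solve \eqref{main} with $\lambda\sigma(z)=z$ and initial function $1$, and set
\begin{equation}\label{gamma}
\gamma(p):=\lim_{t\to\infty}\frac1t\log\E Z_t(0)^p,\qquad p\ge1.
\end{equation}
It depends only on $d$, $\alpha$ and $f$. Proposition \ref{P:gamma} shows that the limit exists, is convex in $p$, and satisfies
\begin{equation}\label{gammabounds}
c_1(p-1)p^{\alpha/(\alpha-\beta)}\le\gamma(p)\le c_2(p-1)p^{\alpha/(\alpha-\beta)}\qquad\text{for all }p\ge1.
\end{equation}
In particular $\gamma(p)$ and $\gamma(p)/p$ are continuous and strictly increasing. We do not have a closed form for $\gamma$ in general. When the limits exist, we write
\[
\ell_0:=\lim_{z\downarrow0}\frac{\sigma(z)}z,\qquad \ell_\infty:=\lim_{z\to\infty}\frac{\sigma(z)}z .
\]

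\begin{theorem}\label{T:rate}
Suppose that $\ell_\infty$ exists, and let $p>1$ be real. Then
\[
\lim_{t\to\infty}\frac1t\log\inf_{x\in B(0,t^{1/\alpha})}\E u_t(x)^p
=\lim_{t\to\infty}\frac1t\log\sup_{x\in\R^d}\E u_t(x)^p=\gamma(p)(\lambda\ell_\infty)^\nu .
\]
Moreover, for every fixed $t>0$ and $x\in\R^d$,
\[
\lim_{\lambda\to\infty}\lambda^{-\nu}\log\E u_t(x)^p=\gamma(p)\ell_\infty^\nu\,t .
\]
\end{theorem}

The last statement removes one logarithm from the noise excitation theorem of \cite{FLO}, which says that $\log\log\E u_t(x)^2\sim\nu\log\lambda$.

Far from the support of $u_0$ the solution is typically small, and the slope at zero can also matter. Our principal result describes this exactly. For $h\ge0$ define
\begin{equation}\label{Lambda}
\Lambda_p(h):=\min_{1\le\theta\le p}\Big\{\lambda^\nu\max\big(\ell_0^\nu\gamma(\theta),\,\ell_\infty^\nu\gamma(p)\big)-\theta h\Big\}.
\end{equation}

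\begin{theorem}\label{T:profile}
Suppose that $\alpha<2$, that $\ell_0$ and $\ell_\infty$ exist, and that $u_0(x)\le c(1+|x|)^{-d-\alpha}$. Then for every real $p>1$,
\[
\lim_{t\to\infty}\ \sup_{x\in\R^d}\left|\frac1t\log\E u_t(x)^p-\Lambda_p\Big(\frac{(d+\alpha)\log(1+|x|)}t\Big)\right|=0 .
\]
\end{theorem}

No monotonicity or concavity is assumed. At intermediate values of $z$, the ratio $\sigma(z)/z$ may be far larger or smaller than both of its limits, with no effect on the answer.

Following \cite{CoKh}, Chen and Dalang \cite{CD} measured the position of the farthest high peaks by the \emph{growth indices of exponential type}
\begin{align*}
\underline e(p)&:=\sup\Big\{r>0:\lim_{t\to\infty}\frac1t\sup_{|x|\ge e^{rt}}\log\E u_t(x)^p>0\Big\},\\
\overline e(p)&:=\inf\Big\{r>0:\lim_{t\to\infty}\frac1t\sup_{|x|\ge e^{rt}}\log\E u_t(x)^p<0\Big\}.
\end{align*}
For white noise and $p\ge2$ they proved $0<\underline e(p)\le\overline e(p)<\infty$; see \cite{SW} for similar bounds with L\'evy noise. They asked whether the two indices agree when $\sigma$ is linear and the data have compact support \cite[Remark 3.7 of the arXiv version]{CD}. They do, and linearity is not needed.

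\begin{theorem}\label{T:front}
Under the assumptions of Theorem \ref{T:profile}, let $p_*\in(1,p]$ be the solution of $\gamma(p_*)=\min\{1,(\ell_\infty/\ell_0)^\nu\}\,\gamma(p)$. Then
\[
\underline e(p)=\overline e(p)=\frac{\gamma(p)(\lambda\ell_\infty)^\nu}{(d+\alpha)\,p_*}.
\]
\end{theorem}

Thus the front does not depend on $\ell_0$ as long as $\ell_0\le\ell_\infty$, and becomes strictly faster once $\ell_0>\ell_\infty$. The factor $d+\alpha$ is familiar from the fractional Fisher--KPP equation \cite{CR}. For white noise, the renewal equation for the second moment (see \cite{FK}) gives $\gamma(2)=(2^{1/\alpha}\alpha\sin(\pi/\alpha))^{-\alpha/(\alpha-1)}$. So in that case, if $\ell_0\le\ell_\infty$,
\[
\underline e(2)=\overline e(2)=\frac1{2(1+\alpha)}\left(\frac{\lambda^2\ell_\infty^2}{2^{1/\alpha}\alpha\sin(\pi/\alpha)}\right)^{\alpha/(\alpha-1)} .
\]

The next theorem needs only the hypotheses of \cite{FLO}. It also shows that the existence of $\ell_\infty$ cannot be dropped from Theorem \ref{T:rate}.

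\begin{theorem}\label{T:general}
Consider Riesz noise and an integer $p\ge2$. Let $\underline\ell$ and $\overline\ell$ be the lower and upper limits of $\sigma(z)/z$ as $z\to\infty$. Then
\begin{align*}
\liminf_{t\to\infty}\frac1t\log\inf_{x\in B(0,t^{1/\alpha})}\E u_t(x)^p&\ge\gamma(p)(\lambda\underline\ell)^\nu,\\
\limsup_{t\to\infty}\frac1t\log\sup_{x\in\R^d}\E u_t(x)^p&\le\gamma(p)(\lambda\overline\ell)^\nu .
\end{align*}
Given $p$, $\lambda$ and $u_0$, there is a $\sigma$ with $\underline\ell=1$ and $\overline\ell=2$ for which both right-hand sides are limit points of $t^{-1}\log\E u_t(0)^p$.
\end{theorem}

Here is the idea of the proofs. Over a long but fixed time $T$, the equation is close to a linear one when the data are very small or very large. For the lower bounds we follow the mass of one unit cube through many such periods, using upper tail estimates for the linear equation. There are two ways to produce a large moment at a distant point. The solution may grow near the origin and jump at the end, or it may jump at once and grow on arrival, first with slope $\ell_0$ and then with slope $\ell_\infty$. A minimax argument shows that the better way gives \eqref{Lambda}. For the upper bound, the difficulty is the intermediate range, where neither linearisation applies. We test the solution against a function which equals $z^\theta$ for small $z$ and is affine afterwards. The part of the solution above a small level then enters, apart from rare long jumps, only through its mean, and the mean does not depend on $\sigma$.

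Section 2 collects finite-time estimates. Section 3 treats the linear equation and proves Theorem \ref{T:rate}. Section 4 proves the other three theorems, and Section 5 extends the front to skewed operators and measure-valued data. The letters $c$ and $K$, with or without indices, stand for positive constants that do not depend on $t$, $x$ or $n$. Independence of other parameters is pointed out where it matters.

\section{Preliminaries}

The field $u_{\lambda^{-\nu}t}(\lambda^{-\nu/\alpha}x)$ solves \eqref{main} with $\lambda=1$, initial function $u_0(\lambda^{-\nu/\alpha}\,\cdot)$, and a noise of the same law. We refer to this as \emph{scaling}. When $\lambda$ is fixed we can also absorb it into $\sigma$, so from now on $\lambda=1$ unless we say otherwise.

Let $\|\cdot\|_q$ be the norm of $L^q(\P)$ and $(\sF_t)$ the filtration of the noise. Put
\[
Q:=[-\tfrac12,\tfrac12)^d,\qquad Q_k:=k+Q\quad(k\in\Z^d),\qquad \av\phi:=\int_Q\phi(x)\,\d x .
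\]
A nonnegative measure $\mu$ is \emph{admissible} if $\int(1+|y|)^{-d-\alpha}\mu(\d y)<\infty$. Let $\sD$ be the set of nonnegative functions that are densities of admissible measures.

We have $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$, with $p_1$ continuous and positive. For $\alpha<2$,
\begin{equation}\label{hk}
c_1\Big(t^{-d/\alpha}\wedge\frac t{|x|^{d+\alpha}}\Big)\le p_t(x)\le c_2\Big(t^{-d/\alpha}\wedge\frac t{|x|^{d+\alpha}}\Big),
\end{equation}
and the upper bound holds for $\alpha=2$ too. Since $p_s(z)\ge cs^{-d/\alpha}$ for $|z|\le s^{1/\alpha}$, for each $T$ there is $c_T>0$ such that
\begin{equation}\label{stay}
\sG_s1_Q\ge c_T1_Q\quad\text{and}\quad\av{\sG_s\phi}\ge c_T\av\phi\qquad(0\le s\le T,\ \phi\in\sD).
\end{equation}
For a predictable field $X$, write $(\sI X)_t(x):=\int_0^t\int p_{t-s}(x-y)X_s(y)F(\d s\,\d y)$.

\begin{lemma}\label{L:conv}
Let $q\ge2$, let $\mu\neq0$ be admissible, and put $g_t:=p_t*\mu$. If $\|X_s(y)\|_q\le\omega(s)g_s(y)$ for all $0<s<t$ and $y$, then
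\[
\|(\sI X)_t(x)\|_q^2\le c\,q\,g_t(x)^2\int_0^t\frac{\omega(s)^2}{(s\wedge(t-s))^{\beta/\alpha}}\,\d s,
\]
where $c$ depends only on $d,\alpha,\beta$.
\end{lemma}

\begin{proof}
We use a form of the 3P inequality (compare \cite{BJ}):
\[
p_{t-s}(x-y)p_s(y-w)\le c(s\wedge(t-s))^{-d/\alpha}p_t(x-w).
\]
For $\alpha=2$ this is the bound on the density of a Brownian bridge. For $\alpha<2$, one of $s,t-s$ is at least $t/2$ and one of $|x-y|,|y-w|$ is at least $|x-w|/2$. By \eqref{hk} the smaller factor on the left is therefore at most $cp_t(x-w)$, while the larger is at most $c(s\wedge(t-s))^{-d/\alpha}$.

Hence $b_s(y):=p_{t-s}(x-y)g_s(y)/g_t(x)$ is a probability density bounded by $c(s\wedge(t-s))^{-d/\alpha}$. Any probability density $b$ satisfies $\sup(f*b)\le c(\sup b)^{\beta/d}$. This is trivial for white noise, and for Riesz noise one splits the integral at distance $(\sup b)^{-1/d}$. The Burkholder--Davis--Gundy and Minkowski inequalities give
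\[
\|(\sI X)_t(x)\|_q^2\le4q\,g_t(x)^2\int_0^t\omega(s)^2\int b_s(y)(f*b_s)(y)\,\d y\,\d s,
\]
and the lemma follows.
\end{proof}

Let $L$ be a Lipschitz constant for $\sigma$. Given $T$, $q\ge2$ and $\mu$, set
\[
\sN_\mu(X):=\sup_{0<t\le T}\sup_{x}e^{-Mt}\frac{\|X_t(x)\|_q}{g_t(x)},\qquad M:=c_0(L^2q)^{\nu/2}.
\]
We have $\int_0^te^{-2M(t-s)}(s\wedge(t-s))^{-\beta/\alpha}\d s\le2\int_0^\infty e^{-2Ms}s^{-\beta/\alpha}\d s=cM^{-2/\nu}$. So for a suitable $c_0=c_0(d,\alpha,\beta)$,
\begin{equation}\label{contr}
L\,\sN_\mu(\sI X)\le\tfrac12\sN_\mu(X).
\end{equation}
Picard iteration now gives a solution $S_t\mu$ with initial condition $\mu$. It satisfies $\sN_\mu(S\mu)\le2$ and is unique among fields of finite norm. For $\phi,\psi\in\sD$, apply \eqref{contr} with $\mu=|\phi-\psi|$ to the differences of the Picard iterates. This yields
\begin{equation}\label{lip}
\|S_t\phi(x)-S_t\psi(x)\|_q\le2e^{Mt}\,\sG_t|\phi-\psi|(x).
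\end{equation}
Note that $S_t0=0$. Here and below, bounds for $1\le q<2$ follow from those for $q=2$.

We shall use the following published comparison theorems.
\begin{itemize}
\item[(C1)] If $0\le\phi\le\psi$ are bounded, then $S_t\phi(x)\le S_t\psi(x)$ almost surely. See \cite{FJL} for Riesz noise and \cite{CK} for white noise.
\item[(C2)] For Riesz noise, let $\sigma_1,\sigma_2$ be Lipschitz, vanish at $0$, and satisfy $0\le\sigma_1\le\sigma_2$ on $[0,\infty)$. Then the corresponding solutions, with the same bounded nonnegative initial function, satisfy $\E u^{(1)}_t(x)^p\le\E u^{(2)}_t(x)^p$ for integers $p\ge1$. See \cite{FJL}.
\end{itemize}
By truncation and \eqref{lip}, (C1) extends to $\sD$. We need (C2) only for Theorem \ref{T:general}.

Let $u=S\phi$ with $\phi\in\sD$. Since $\E u_t=\sG_t\phi\in\sD$, we have $u_t\in\sD$ almost surely. Uniqueness gives the usual Markov property: given $\sF_t$, the field $u_{t+\cdot}$ is the solution started from $u_t$ and driven by the shifted noise. In particular $\E[u_{t+s}\mid\sF_t]=\sG_su_t$. By Jensen's inequality and \eqref{stay}, for $p\ge1$,
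\begin{equation}\label{jensen}
\E u_{t+s}(x)^p\ge\inf_{y\in Q}p_s(x-y)^p\;\E\av{u_t}^p,\qquad
\E\av{u_{t+s}}^p\ge c_T^p\,\E\av{u_t}^p\quad(s\le T).
\end{equation}

When $\sigma(z)=\ell z$ with $\ell>0$, we write $Z^\ell_t$ in place of $S_t$. By the stochastic Fubini theorem and uniqueness,
\[
Z^\ell_t\phi(x)=\int\zeta_t(x,y)\phi(y)\,\d y,\qquad \zeta_t(x,y):=Z_t^\ell\delta_y(x).
\]
Applying (C1) to indicators of rational cubes shows that $\zeta_t\ge0$ almost everywhere. Let $Y\ge0$ be a random field independent of the noise, and let $\psi\in\sD$. Minkowski's inequality, conditionally on $\zeta_t$, shows that
\begin{equation}\label{mink}
\|Y(y)\|_p\le\psi(y)\ \text{ for all }y\quad\Longrightarrow\quad\|Z^\ell_tY(x)\|_p\le\|Z^\ell_t\psi(x)\|_p .
\end{equation}
We put $J_{\ell,p}(t):=\|Z^\ell_t1(0)\|_p$, which is at least $1$.

\begin{lemma}\label{L:lin}
Fix $T>0$, $q\ge1$ and $\eta>0$.
\begin{itemize}
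\item[(i)] If $\ell_\infty$ exists, there is $K$ such that for all $\phi\in\sD$ and $x$,
\[
\|S_T\phi(x)-Z^{\ell_\infty}_T\phi(x)\|_q\le\eta\,\sG_T\phi(x)+K\big(1\wedge\sG_T\phi(x)\big).
\]
\item[(ii)] If $\ell_0$ exists, there is $\delta\in(0,1)$ such that for all $\phi\in\sD$ with $\sup\sG_\delta\phi\le\delta$ and all $x$,
\[
\|S_T\phi(x)-Z^{\ell_0}_T\phi(x)\|_q\le\eta\,\sG_T\phi(x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may take $q\ge2$ and $\phi\ne0$. Let $\ell\le L$ be the relevant slope, and put $e(z):=\sigma(z)-\ell z$, $u:=S\phi$ and $D:=u-Z^\ell\phi$. Then $D=\ell\sI D+\sI e(u)$. If $\mu$ dominates a positive multiple of $\phi$, then $\sN_\mu(D)<\infty$, and \eqref{contr} gives
\begin{equation}\label{pert}
\sN_\mu(D)\le2\sN_\mu(\sI e(u)).
\end{equation}

(i) For $\eta'>0$ there is $K'$ with $|e(z)|\le\eta'z+K'$ for $z\ge0$. Take $\mu=\eta'\phi+K'$. Then $\sN_\mu(e(u))\le2$, so $\|D_T(x)\|_q\le2L^{-1}e^{MT}(\eta'\sG_T\phi(x)+K')$. We use this, with $\eta'$ small, where $\sG_T\phi(x)\ge1$. Elsewhere we use $\|D_T(x)\|_q\le4e^{MT}\sG_T\phi(x)$.

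(ii) For $\eta'>0$ there is $K'$ with $|e(z)|\le\eta'z+K'z^2$ for $z\geq0$. Take $\mu=\phi$, so that $g_s\le\delta$ for $s\ge\delta$. By \eqref{lip} with exponents $q$ and $2q$, the norm $\|e(u_s(y))\|_q$ is at most $K_1(\eta'+K'\delta)g_s(y)$ for $\delta\le s\le T$, and at most $K_1g_s(y)$ for $s<\delta$. Lemma \ref{L:conv} gives
\[
\sN_\mu(\sI e(u))^2\le K_2\big[(\eta'+K'\delta)^2+\delta^{1-\beta/\alpha}\big],
\]
with $K_1,K_2$ independent of $\eta'$, $\delta$ and $\phi$. Choose $\eta'$ small, then $\delta$ small, and apply \eqref{pert}.
\end{proof}

The last estimate says that, over a fixed time, a slowly varying weight behaves like a constant.

\begin{lemma}\label{L:weight}
Fix $T>0$ and $\kappa\in[-d-\alpha,\alpha/2]$, and let $\rho(x):=(1+|x|/R)^\kappa$. There are numbers $\eps_R$, tending to $0$ as $R\to\infty$, such that for all $x$ and $0<s\le T$,
\begin{equation}\label{weight}
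\int_{|z|>R}p_s(z)\rho(x-z)\,\d z+\int p_s(z)|\rho(x-z)-\rho(x)|\,\d z\le\eps_R\,\rho(x).
\end{equation}
Consequently, given $\ell$ and $p\ge1$, for all large $R$ we have $\sG_s\rho\le2\rho$ for $s\le T$, and
\begin{equation}\label{Zweight}
\|Z^\ell_T\rho(x)\|_p\le2J_{\ell,p}(T)\rho(x)\qquad\text{for all }x.
\end{equation}
\end{lemma}

\begin{proof}
We first claim that
\[
\int_{|z|>1}|z|^{-d-\alpha}(1+|x-z|)^\kappa\,\d z\le c(1+|x|)^\kappa .
\]
For $\kappa\ge0$, use $1+|x-z|\le(1+|x|)(1+|z|)$. For $\kappa=-d-\alpha$, use that one of $|z|,|x-z|$ is at least $|x|/2$. The other negative values follow from this one by Jensen's inequality. After rescaling, the claim and \eqref{hk} bound the first integral in \eqref{weight} by $cTR^{-\alpha}\rho(x)$.

For $|z|\le R$ we have $|\rho(x-z)-\rho(x)|\le c\rho(x)|z|/R$. So the second integral exceeds the first by at most $c\rho(x)\int p_T(z)(1\wedge|z|/R)\,\d z$. This proves \eqref{weight}. Finally, \eqref{lip} applied to $\rho$ and the constant function $\rho(x)$ gives $\|Z^\ell_T\rho(x)-\rho(x)Z^\ell_T1(x)\|_p\le K\eps_R\rho(x)$, with $K$ independent of $R$. This implies \eqref{Zweight}.
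\end{proof}

\section{Proof of Theorem \ref{T:rate}.}

We start with the linear equation. The next proposition is of a known type, and we include a proof because we need every real $p>1$. The exponential test function comes from \cite{CHSS}; see also \cite{BCCK}. The argument near $p=1$ is in the spirit of \cite{CV}.

\begin{proposition}\label{P:gamma}
The limit \eqref{gamma} exists, is convex, and satisfies \eqref{gammabounds}. For every $\ell>0$,
\begin{equation}\label{fekete}
\ell^\nu\gamma(p)=\lim_{t\to\infty}\frac pt\log J_{\ell,p}(t)=\inf_{t>0}\frac pt\log J_{\ell,p}(t).
\end{equation}
\end{proposition}

\begin{proof}
By the Markov property and \eqref{mink}, $J_{\ell,p}$ is submultiplicative. It is locally bounded, so Fekete's lemma and scaling give \eqref{fekete}. Convexity follows from H\"older's inequality, and $\gamma(1)=0$. For $p\ge2$, \eqref{lip} gives $\gamma(p)\le c_0p^{1+\nu/2}$. For $p\le2$, convexity gives $\gamma(p)\le(p-1)\gamma(2)$. This is the upper bound in \eqref{gammabounds}.

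For the lower bound, let $B_t:=F([0,t]\times Q)$. This is a Brownian motion, of variance $vt$ say. The function $V:=f*1_Q$ is bounded, and bounded below on $Q$. By \eqref{stay} we can fix $A$ so that $A\,\sG_s(V1_Q)\ge2$ on $Q$ for $s\le1$. Let $G_t$ be the stochastic exponential of $AB_t/\ell$. By the It\^o isometry, $m_t(x):=\E[G_tZ^\ell_t1(x)]$ solves
\[
m_t=1+A\int_0^t\sG_{t-s}(Vm_s)\,\d s .
\]
Since $1+2\int_{(t-1)\vee0}^te^s\d s\ge e^t$, the function $e^t1_Q$ is a subsolution, and Gronwall's lemma gives $m_t(0)\ge e^t$. By H\"older's inequality,
\[
e^t\le J_{\ell,p}(t)\,\|G_t\|_{p/(p-1)}=J_{\ell,p}(t)\exp\Big(\frac{vA^2t}{2\ell^2(p-1)}\Big).
\]
The choice $\ell^2=vA^2/(p-1)$ gives $\gamma(p)\ge cp(p-1)^{\nu/2}$, which settles $p\ge2$.

For $p\le2$ it is enough to show that $\gamma(p)\ge c\log p$. Let $\phi$ be a probability density supported in $Q$, and put $X_k:=\int_{Q_k}Z_1^\ell\phi$. The constants below are independent of $\phi$ and $\ell$. We have $\sum_k\E X_k=1$ and $\E X_k\le c(1+|k|)^{-d-\alpha}$, so Jensen's inequality gives $\sum_{k\ne0}\E[X_k\log X_k]\ge-c$. Also
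\[
\E[X_0B_1]=\ell\int_0^1\av{\sG_{1-s}(V\sG_s\phi)}\,\d s\ge c'\ell .
\]
From $xy\le x\log x+e^y$ we get $\E[X_0\log X_0]\ge c'\ell-e^{v/2}$. Fix $\ell$ so large that $\sum_k\E[X_k\log X_k]\ge1$. As $x^p\ge x+(p-1)x\log x$, it follows that $\sum_k\E X_k^p\ge p$.

A general $\phi$ is the sum of the functions $\phi1_{Q_j}$. Linearity, translation invariance and the superadditivity of $x\mapsto x^p$ give
\[
\E\sum_k\Big(\int_{Q_k}Z^\ell_1\phi\Big)^p\ge p\sum_j\Big(\int_{Q_j}\phi\Big)^p .
\]
Iterating, and then using the same three properties again, we obtain
\[
p^n\le\sum_k\E\Big(\int_{Q_k}Z^\ell_n1_Q\Big)^p=\sum_k\E\av{Z_n^\ell1_{Q_{-k}}}^p\le\E\av{Z^\ell_n1}^p\le J_{\ell,p}(n)^p .
\]
Thus $\ell^\nu\gamma(p)\ge\log p$.
\end{proof}

Next we show that a single cube already achieves the full rate. For diffusions, comparisons of this kind appear in \cite{BCL,BCCK}. Here the kernel may have heavy tails, and we use Lemma \ref{L:weight} to control them.

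\begin{proposition}\label{P:local}
Let $\xi^\ell_t:=\av{Z^\ell_t1_Q}$. For $p\ge1$, $\ \lim_{t\to\infty}t^{-1}\log\E(\xi_t^\ell)^p=\ell^\nu\gamma(p)$.
\end{proposition}

\begin{proof}
We drop the indices $\ell,p$ and put $g:=\ell^\nu\gamma(p)/p$. Since $\|\xi_t\|_p\le J(t)$, only the lower bound needs proof. By \eqref{fekete}, the Markov property, \eqref{lip} and stationarity,
\begin{equation}\label{avg}
e^{gt}\le J(t+1)\le K\|\sG_1Z_t1(0)\|_p\le K\sum_k\sup_{y\in Q_k}p_1(-y)\;\|\av{Z_t1}\|_p ,
\end{equation}
and the sum is finite.

Fix $\eps>0$ and choose $T$ with $2J(T)\le e^{(g+\eps\alpha/4)T}$. Let $\rho$ be as in Lemma \ref{L:weight}, with $\kappa=\alpha/2$ and $R$ large. Iterate \eqref{Zweight} by means of \eqref{mink}, and use \eqref{lip} for the last incomplete period. This gives $\|Z_t\rho(x)\|_p\le Ke^{(g+\eps\alpha/4)t}\rho(x)$. Since $1_{\{|y|>e^{\eps t}\}}\le Ke^{-\eps\alpha t/2}\rho(y)$,
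\[
\|\av{Z_t1_{\{|y|>e^{\eps t}\}}}\|_p\le Ke^{(g-\eps\alpha/4)t}.
\]
Comparing with \eqref{avg}, we find for each large $t$ some $k\in\Z^d$ with
\begin{equation}\label{goodcube}
|k|\le2e^{\eps t}\quad\text{and}\quad\|\av{Z_t1_{Q_k}}\|_p\ge ce^{(g-d\eps)t}.
\end{equation}
By translation and reflection, $\int_{Q_k}Z_t1_Q$ has the same law as $\av{Z_t1_{Q_k}}$. Now average $\xi_{2t+1}$ over the noise in the time interval $[t,t+1]$, and use $\sG_1\phi\ge c1_{Q_k}\int_{Q_k}\phi$. Jensen's inequality and the independence of the two remaining intervals give
\[
\|\xi_{2t+1}\|_p\ge c\,\Big\|\int_{Q_k}Z_t1_Q\Big\|_p\,\|\av{Z_t1_{Q_k}}\|_p\ge c'e^{2(g-d\eps)t}.\qedhere
\]
\end{proof}

We now pass from moments to probabilities, which are easier to transfer to the nonlinear equation. Define
\begin{align*}
\pi^\ell_T(z)&:=\inf\big\{\P(\av{Z^\ell_T\phi}\ge z):\ \phi\in\sD,\ \av\phi\ge1\big\},\\
\sK_\ell&:=\big\{(a,b)\in\R^2:\ \pi^\ell_T(2e^{aT})\ge2e^{bT}\text{ for some }T\ge1\big\}.
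\end{align*}
We call such a $T$ a \emph{period} of $(a,b)$. Necessarily $b<0$. The next lemma plays the role of a large deviation lower bound, and does not require $\gamma$ to be differentiable.

\begin{lemma}\label{L:minimax}
Let $1<\theta_1\le\theta_2$, $h\ge0$ and $\eps>0$. There is $(a,b)\in\sK_\ell$ such that
\[
\min_{\theta_1\le\theta\le\theta_2}\{b+\theta(a-h)\}\ge\min_{\theta_1\le\theta\le\theta_2}\{\ell^\nu\gamma(\theta)-\theta h\}-\eps .
\]
\end{lemma}

\begin{proof}
We drop the index $\ell$. We first show that, with $c$ independent of $T$ and $z$,
\begin{equation}\label{pixi}
\pi_{T+1}(cz)\ge c\,\P(\xi_T\ge z).
\end{equation}
Let $\av\phi\ge1$. Let $\tilde\zeta_T$ be the kernel built from the noise in $[1,T+1]$, and put $\chi(y):=\int_Q\tilde\zeta_T(x,y)\,\d x$. Then $\av\chi$ has the law of $\xi_T$, and $\av{Z_{T+1}\phi}\ge X:=\av{\chi Z_1\phi}$. Given $\chi$, the variable $X$ has mean $\av{\chi\sG_1\phi}\ge c\av\chi$. By \eqref{lip}, its conditional $L^2$ norm is at most a constant times this mean. The Paley--Zygmund inequality gives \eqref{pixi}.

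Next, for every $\theta>1$,
\begin{equation}\label{support}
\sup_{(a,b)\in\sK}(b+\theta a)\ge\ell^\nu\gamma(\theta).
\end{equation}
Otherwise there is $g\in(0,\ell^\nu\gamma(\theta))$ with $z^\theta\pi_T(z)\le2^{\theta+1}e^{gT}$ for all $z>0$ and $T\ge1$. By \eqref{pixi}, $\P(\xi_T\ge z)\le Ke^{gT}z^{-\theta}$. By \eqref{lip}, also $\P(\xi_T\ge z)\le Ke^{c_1T}z^{-\theta-1}$. Using the first bound for $1\le z\le e^{c_1T}$ and the second for larger $z$, we get $\E\xi_T^\theta\le K'Te^{gT}$ for all $T\geq1$. This contradicts Proposition \ref{P:local}.

The Markov property and linearity give $\pi_{T+T'}(zz')\ge\pi_T(z)\pi_{T'}(z')$, and $\pi_T$ is nonincreasing. So if two points of $\sK$ have periods $T$ and $T'$, their average with weights proportional to $nT$ and $n'T'$ lies in $\sK$, for all positive integers $n,n'$. Hence the closure of $\sK$ is convex. The function $b+\theta(a-h)$ is affine in $(a,b)$ and in $\theta$, and $[\theta_1,\theta_2]$ is compact. By the minimax theorem \cite{Sion} we may exchange the supremum over $\sK$ with the minimum over $\theta$. The lemma now follows from \eqref{support}.
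\end{proof}

\begin{lemma}\label{L:transfer}
Suppose that $\ell_\infty$ exists and that $(a,b)\in\sK_{\ell_\infty}$ has period $T$. There is $m^*>0$ such that for all $m\ge m^*$ and $\phi\in\sD$,
\begin{equation}\label{step}
\av\phi\ge m\quad\Longrightarrow\quad\P\big(\av{S_T\phi}\ge me^{aT}\big)\ge e^{bT}.
\end{equation}
If instead $\ell_0$ exists and $(a,b)\in\sK_{\ell_0}$ has period $T$, there is $m_*>0$ such that \eqref{step} holds for $0<m\le m_*$.
\end{lemma}

\begin{proof}
By (C1) we may replace $\phi$ by $\psi:=m\phi1_Q/\av\phi$. Then $\av{\sG_T\psi}\le m$ and $\sup\sG_\delta\psi\le cm\delta^{-d/\alpha}$. Let $\ell$ be the relevant slope. For $m$ large in the first case and small in the second, Lemma \ref{L:lin} gives
\[
\E|\av{S_T\psi}-\av{Z_T^\ell\psi}|\le me^{(a+b)T}.
\]
So the two masses differ by more than $me^{aT}$ with probability at most $e^{bT}$. On the other hand, $\av{Z^\ell_T\psi}\ge2me^{aT}$ with probability at least $2e^{bT}$.
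\end{proof}

From here on $p>1$ is fixed, and $\Gamma:=\ell_\infty^\nu\gamma(p)>0$.

\begin{proposition}\label{P:growth}
Suppose that $\ell_\infty$ exists. For $m,\eps>0$ there is $c>0$ such that
\[
\E\av{S_t\phi}^p\ge ce^{(\Gamma-\eps)t}\qquad\text{for all }t\ge0\text{ and all }\phi\in\sD\text{ with }\av\phi\ge m .
\]
\end{proposition}

\begin{proof}
We may assume that $\eps<\Gamma$ and, by (C1), that $\phi$ is supported in $Q$ with $\av\phi=m$. By \eqref{support} there is $(a,b)\in\sK_{\ell_\infty}$ with $b+pa\ge\Gamma-\eps$. Since $b<0$, we have $a>0$. Let $T$ and $m^*$ be as in Lemma \ref{L:transfer}.

We first reach the level $m^*$. Put $u=S\phi$. Since $u\ge0$ and $\sigma(z)\ge l_\sigma z$, the function $C_t(x,x'):=\E[u_t(x)u_t(x')]$ satisfies
\begin{multline*}
C_t(x,x')\ge\sG_t\phi(x)\sG_t\phi(x')\\
+l_\sigma^2\int_0^t\!\!\iint p_{t-s}(x-y)p_{t-s}(x'-y')f(y-y')C_s(y,y')\,\d y\,\d y'\,\d s .
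\end{multline*}
Iterating produces the series for the two-point function of $Z^{l_\sigma}\phi$, so $C_t$ dominates that function. Averaging over the noise in $[0,1]$, we obtain
\[
\E\av{u_t}^2\ge\E\av{Z_t^{l_\sigma}\phi}^2\ge cm^2\,\E(\xi^{l_\sigma}_{t-1})^2 .
\]
The right side tends to infinity by Proposition \ref{P:local}. Choose $t_0$, independent of $\phi$, at which it exceeds $2(m^*)^2$. By \eqref{lip}, $\E\av{u_{t_0}}^4$ is bounded uniformly in $\phi$. The Paley--Zygmund inequality gives $\P(\av{u_{t_0}}\ge m^*)\ge c$.

The Markov property and $n$ applications of \eqref{step} now give
\[
\P\big(\av{u_{t_0+nT}}\ge m^*e^{anT}\big)\ge ce^{bnT}.
\]
This proves the assertion at the times $t_0+nT$. The second inequality in \eqref{jensen} covers all other times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
Fix $H,m>0$ and $\eps\in(0,1)$. Let $u=S\phi$, where $0\le\phi\le H$ and $\av\phi\ge m$. All constants will be uniform in such $\phi$.

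Choose $T$ with $(2J_{\ell_\infty,p}(T))^p\le e^{(\Gamma+\eps)T}$, and put $y_n:=\sup_x\|u_{nT}(x)\|_p$. The Markov property, Lemma \ref{L:lin}(i) with $\eta=1$, and \eqref{mink} give
\[
y_{n+1}\le J_{\ell_\infty,p}(T)y_n+y_n+K\le2J_{\ell_\infty,p}(T)y_n+K .
\]
Using \eqref{lip} between multiples of $T$, we conclude that
\begin{equation}\label{up}
\sup_x\E u_t(x)^p\le Ke^{(\Gamma+\eps)t}.
\end{equation}
If $t\ge1$ and $|x|\le Ht^{1/\alpha}$, then $p_{\eps t}(x-y)\ge ct^{-d/\alpha}$ for $y\in Q$. So \eqref{jensen} and Proposition \ref{P:growth} give
\begin{equation}\label{low}
\E u_t(x)^p\ge c\,t^{-pd/\alpha}e^{(\Gamma-\eps)(1-\eps)t}.
\end{equation}

Translate so that the origin is a Lebesgue point of $u_0$ with $u_0(0)>0$. Then $\av{u_0}>0$, and the first assertion follows from \eqref{up} and \eqref{low}. For the second, scaling shows that $u_t(x)$ has the law of $S_\tau\phi_\lambda(\tau^{1/\alpha}t^{-1/\alpha}x)$, where $\tau=\lambda^\nu t$ and $\phi_\lambda=u_0(\lambda^{-\nu/\alpha}\,\cdot)$. The functions $\phi_\lambda$ are uniformly bounded, and $\av{\phi_\lambda}\to u_0(0)$ as $\lambda\to\infty$. Hence \eqref{up} and \eqref{low} apply at time $\tau$, with constants independent of large $\lambda$.
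\end{proof}

\section{Proofs of Theorems \ref{T:profile}--\ref{T:general}.}

The upper bound in Theorem \ref{T:profile} rests on the following estimate.

\begin{proposition}\label{P:upper}
Under the assumptions of Theorem \ref{T:profile}, let $1<\theta\le p$ and $\eps>0$. There is $K$ such that for all $t\ge0$ and $x\in\R^d$,
\[
\E u_t(x)^p\le K\,\frac{\exp\big\{\big(\max(\ell_0^\nu\gamma(\theta),\Gamma)+\eps\big)t\big\}}{(1+|x|)^{(d+\alpha)\theta}} .
\]
\end{proposition}

\begin{proof}
We choose three parameters in the order $T,\delta,R$. In this proof $c_1,c_2$ depend only on $d,\alpha,\theta,p$. The constants $K_1,K_2,\dots$ may depend on $T$ and $\delta$, but not on $R$.

Given $T$, take $\delta$ from Lemma \ref{L:lin}(ii) with $q=\theta$ and $\eta=1$. Define
\[
\Psi(z):=(z\wedge\delta)^\theta+L_\Psi(z-\delta)_+,\qquad L_\Psi:=\theta\delta^{\theta-1}.
\]
This function is convex and increasing, and for $z,z'\ge0$,
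\begin{equation}\label{Psi}
\Psi(z+z')\le z^\theta+L_\Psi z',\qquad(1\wedge z)^p\le\delta^{-\theta}\Psi(z).
\end{equation}
Let $\rho(x):=(1+|x|/R)^{-d-\alpha}$. We take $R$ so large that the conclusions of Lemma \ref{L:weight} hold for $\rho$ with slope $\ell_0$ and exponent $\theta$, and for $\rho^{\theta/p}$ with slope $\ell_\infty$ and exponent $p$. Set
\[
A_n:=\sup_x\frac{\E\Psi(u_{nT}(x))}{\rho(x)^\theta},\qquad B_n:=\sup_x\frac{\E u_{nT}(x)^p}{\rho(x)^\theta}.
\]
The assumption on $u_0$ makes $A_0$ and $B_0$ finite. Fix $n$, and write $U:=u_{nT}$ and $U':=u_{(n+1)T}$. Below, $S_T$ and $Z_T^\ell$ are driven by the noise after time $nT$, so that $U'=S_TU$.

\emph{Step 1: a bound for $A_{n+1}$.} Put $Y:=U\wedge\delta$ and $W:=U-Y$. Then $\Psi(U)=Y^\theta+L_\Psi W$ and $W^\theta\le\delta^{\theta-p}U^p$. Therefore
\begin{equation}\label{YW}
\|Y\|_\theta\le A_n^{1/\theta}\rho,\qquad L_\Psi\E W\le A_n\rho^\theta,\qquad\|W\|_\theta\le(\delta^{\theta-p}B_n)^{1/\theta}\rho .
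\end{equation}
Since $Y\le\delta$, Lemma \ref{L:lin}(ii) applies to $Y$ conditionally on $\sF_{nT}$. Together with \eqref{mink} and \eqref{Zweight}, it gives
\begin{equation}\label{SY}
\|S_TY(x)\|_\theta\le\|Z_T^{\ell_0}Y(x)\|_\theta+\|\sG_TY(x)\|_\theta\le4J_{\ell_0,\theta}(T)A_n^{1/\theta}\rho(x).
\end{equation}

Let $D:=S_TU(x)-S_TY(x)$, which is nonnegative by (C1). Given $\sF_{nT}$, its mean is exactly $\sG_TW(x)$, and by \eqref{lip} its $L^\theta$ norm is at most $K_1\sG_TW(x)$. Write $\sG_TW(x)=W_1+W_2$, where
\[
W_1:=\int_{|z|\le R}p_T(z)W(x-z)\,\d z,\qquad W_2:=\int_{|z|>R}p_T(z)W(x-z)\,\d z .
\]
Split $D=D_1+D_2$ in the same proportions, so that $D_i:=DW_i/(W_1+W_2)$. On $\{W_1+W_2=0\}$ we have $D=0$ almost surely, and there we set $D_i=0$.

The proportions are $\sF_{nT}$-measurable. For $|z|\le R$ we have $\rho(x-z)\le2^{d+\alpha}\rho(x)$. So \eqref{YW} and \eqref{weight} give
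\begin{align*}
L_\Psi\E D_1&=L_\Psi\E W_1\le2^{(d+\alpha)\theta}A_n\rho(x)^\theta,\\
\|D_2\|_\theta&\le K_1\|W_2\|_\theta\le K_2\,\eps_RB_n^{1/\theta}\rho(x).
\end{align*}
By \eqref{Psi}, $\Psi(U'(x))\le(S_TY(x)+D_2)^\theta+L_\Psi D_1$. Taking expectations and using \eqref{SY}, we arrive at
\begin{equation}\label{recA}
A_{n+1}\le c_1J_{\ell_0,\theta}(T)^\theta A_n+K_3\,\eps_R^\theta B_n .
\end{equation}

\emph{Step 2: a bound for $B_{n+1}$.} Lemma \ref{L:lin}(i) with $\eta=1$ gives
\[
\|U'(x)\|_p\le\|Z_T^{\ell_\infty}U(x)\|_p+\|\sG_TU(x)\|_p+K_4\|1\wedge\sG_TU(x)\|_p .
\]
By \eqref{mink} and Lemma \ref{L:weight}, the first two terms add up to at most $4J_{\ell_\infty,p}(T)B_n^{1/p}\rho(x)^{\theta/p}$. For the third, recall that $\sG_TU(x)=\E[U'(x)\mid\sF_{nT}]$. By \eqref{Psi} and Jensen's inequality,
\[
\E(1\wedge\sG_TU(x))^p\le\delta^{-\theta}\E\Psi(U'(x))\le\delta^{-\theta}A_{n+1}\rho(x)^\theta .
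\]
Hence
\begin{equation}\label{recB}
B_{n+1}\le c_2J_{\ell_\infty,p}(T)^pB_n+K_5A_{n+1}.
\end{equation}

\emph{Step 3: iteration.} Let $H:=\max\{c_1J_{\ell_0,\theta}(T)^\theta,\,c_2J_{\ell_\infty,p}(T)^p\}$ and $E_n:=2K_5A_n+B_n$. By \eqref{recA} and \eqref{recB},
\[
E_{n+1}\le3K_5A_{n+1}+HB_n\le3K_5HA_n+(H+3K_3K_5\eps_R^\theta)B_n\le2HE_n,
\]
provided that $3K_3K_5\eps_R^\theta\le H$. This holds for large $R$. Since $c_1,c_2$ do not depend on $T$, \eqref{fekete} allows us to choose $T$ at the outset so that
\[
T^{-1}\log(2H)\le\max(\ell_0^\nu\gamma(\theta),\Gamma)+\eps .
\]
The bound $B_n\le(2H)^nE_0$ proves the proposition at multiples of $T$. Other times follow from \eqref{lip} and $\sG_s\rho^{\theta/p}\le2\rho^{\theta/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:profile}]
Write $h=h(t,x):=t^{-1}(d+\alpha)\log(1+|x|)$, so that $e^{-ht}=(1+|x|)^{-d-\alpha}$. A translation changes $h$ by $O(1/t)$, and $\Lambda_p$ is Lipschitz. So we may assume $\av{u_0}>0$. Fix $\eps>0$.

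\emph{Upper bound.} Apply Proposition \ref{P:upper} to each point of a fine finite grid in $(1,p]$ containing $p$. Replace a minimiser in \eqref{Lambda} by the smallest grid point not below it. Since $\gamma$ is uniformly continuous on $[1,p]$ and $h\ge0$, this raises the value by at most $\eps$. Hence $\E u_t(x)^p\le Ke^{(\Lambda_p(h)+2\eps)t}$ for all $t$ and $x$.

\emph{Lower bound when $\ell_0\le\ell_\infty$.} Here $\Lambda_p(h)=\Gamma-ph$. By \eqref{jensen}, \eqref{hk} and Proposition \ref{P:growth},
\[
\E u_t(x)^p\ge ce^{-pht}\,\E\av{u_{t-1}}^p\ge c'e^{(\Lambda_p(h)-\eps)t}.
\]

\emph{Lower bound when $\ell_0>\ell_\infty$.} Let $p_*\in(1,p)$ be as in Theorem \ref{T:front}, so that $\ell_0^\nu\gamma(p_*)=\Gamma$. Then
\begin{equation}\label{Lambda2}
\Lambda_p(h)=\min_{p_*\le\theta\le p}\{\ell_0^\nu\gamma(\theta)-\theta h\}\le\Gamma-p_*h .
\end{equation}
To prove a uniform bound it suffices to consider a sequence of pairs $(t,x)$ along which $t\to\infty$ and $h\to h_\infty\in[0,\infty]$. There is a fixed $(a,b)\in\sK_{\ell_0}$ such that, far enough along the sequence,
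\begin{equation}\label{choice}
\begin{aligned}
b+p(a-h)&\ge\Lambda_p(h)-\eps&&\text{if }a\le h,\\
b+p_*(a-h)&\ge\Lambda_p(h)-\eps&&\text{if }a>h.
\end{aligned}
\end{equation}
Indeed, if $h_\infty<\infty$, apply Lemma \ref{L:minimax} on $[p_*,p]$ with $h_\infty$ and $\eps/2$. If $h_\infty=\infty$, choose $b+pa\ge\ell_0^\nu\gamma(p)-\eps$ by \eqref{support}, and note that eventually $a\le h$. Let $T$ be a period of $(a,b)$, and take $m_*$ from Lemma \ref{L:transfer}.

We follow the mass $X_s:=\int_{x+Q}u_s$. By translation invariance, our results about $Q$ hold for $x+Q$ with the same constants. By \eqref{hk}, $\E X_1\ge ce^{-ht}$, and by \eqref{lip}, $\|X_1\|_2\le K\E X_1$. The Paley--Zygmund inequality therefore gives $c_1\in(0,m_*]$ with
\begin{equation}\label{seed}
\P(X_1\ge c_1e^{-ht})\ge c_1 .
\end{equation}
Let $N$ be the largest integer with $NT\le t-2$ and $aNT\le ht$. The levels $c_1e^{ajT-ht}$, $0\le j\le N$, are all at most $m_*$. So $N$ applications of \eqref{step} give
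\begin{equation}\label{climb}
\P\big(X_{1+NT}\ge c_1e^{aNT-ht}\big)\ge c_1e^{bNT}.
\end{equation}

If $a\le h$, then $t-2-T\le NT\le t-2$. By \eqref{climb}, \eqref{jensen} and \eqref{choice},
\[
\E X_{t-1}^p\ge ce^{(b+p(a-h))t}\ge ce^{(\Lambda_p(h)-\eps)t}.
\]
If $a>h$, put $\tau:=h/a\in[0,1)$. Then $\tau t-2-T\le NT\le\tau t$, so the level in \eqref{climb} is at least the constant $c_1e^{-a(2+T)}$. Applying Proposition \ref{P:growth} from time $1+NT$ onwards, we get
\[
\E X_{t-1}^p\ge c\exp\{(\tau b+(1-\tau)\Gamma-\eps)t\}.
\]
Because $\tau a=h$, \eqref{choice} and \eqref{Lambda2} give
\[
\tau b+(1-\tau)\Gamma=\tau\,[\,b+p_*(a-h)\,]+(1-\tau)\,[\,\Gamma-p_*h\,]\ge\Lambda_p(h)-\eps .
\]
In both cases, \eqref{jensen} yields $\E u_t(x)^p\ge c\,\E X_{t-1}^p\ge c'e^{(\Lambda_p(h)-2\eps)t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:front}]
The function $\Lambda_p$ is continuous and strictly decreasing. By Theorem \ref{T:profile}, the limit in the definition of the indices exists and equals $\Lambda_p((d+\alpha)r)$. So both indices equal $h_*/(d+\alpha)$, where
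\[
h_*=\min_{1\le\theta\le p}\frac{\max(\ell_0^\nu\gamma(\theta),\Gamma)}\theta
\]
is the zero of $\Lambda_p$. On $[1,p_*]$ the ratio is $\Gamma/\theta$, which decreases. If $p_*<p$, then on $[p_*,p]$ it is $\ell_0^\nu\gamma(\theta)/\theta$, which increases. Hence $h_*=\Gamma/p_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
On $[0,\infty)$, the function $\sigma$ lies between $\min\{\sigma(z),\underline\ell z\}$ and $\max\{\sigma(z),\overline\ell z\}$. These satisfy our standing assumptions and have slopes $\underline\ell$ and $\overline\ell$ at infinity. The two inequalities follow from (C2) and Theorem \ref{T:rate}.

For the example we keep $\lambda$ general. Let $\Sigma$ be the set of $3$-Lipschitz functions on $[0,\infty)$ with $z\le\sigma(z)\le2z$. If $\sigma,\sigma'\in\Sigma$ agree on $[0,N]$, then $|\sigma(z)-\sigma'(z)|\le z^2/N$. The corresponding solutions satisfy
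\[
u-u'=\lambda\sI(\sigma(u)-\sigma(u'))+\lambda\sI(\sigma(u')-\sigma'(u')).
\]
So \eqref{contr}, with $\mu$ Lebesgue measure, gives $\|u_t(0)-u'_t(0)\|_p\le K(t)/N$, where $K(t)$ is uniform over $\Sigma$.

Let $\ell_j=1$ for odd $j$ and $\ell_j=2$ for even $j$. Start from $\sigma_1(z)=z$ and $N_0=1$. Suppose that $\sigma_j\in\Sigma$ equals $\ell_jz$ for $z\ge2N_{j-1}$. By Theorem \ref{T:rate} there is $t_j\ge j$ at which its solution satisfies
\begin{equation}\label{osc}
\big|t_j^{-1}\log\E u_{t_j}(0)^p-\gamma(p)(\lambda\ell_j)^\nu\big|<1/j .
\end{equation}
Choose $N_j\ge2N_{j-1}$ so large that \eqref{osc} holds for every member of $\Sigma$ that agrees with $\sigma_j$ on $[0,N_j]$. Let $\sigma_{j+1}$ equal $\sigma_j$ on $[0,N_j]$, equal $\ell_{j+1}z$ on $[2N_j,\infty)$, and be affine in between. The affine piece has slope $3$ or $0$, so $\sigma_{j+1}\in\Sigma$. The pointwise limit of the $\sigma_j$ has $\underline\ell=1$ and $\overline\ell=2$, and satisfies \eqref{osc} for every $j$.
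\end{proof}

\section{An extension.}

Chen and Dalang work with possibly skewed stable generators and with measure-valued data. Their question has the same answer in that setting.

\begin{theorem}
Let the noise be white and $1<\alpha<2$. Replace $-(-\Delta)^{\alpha/2}$ by the operator with symbol $-|\xi|^\alpha e^{-i\pi\varsigma\,\mathrm{sgn}(\xi)/2}$, where $|\varsigma|<2-\alpha$, and define $\gamma$ by \eqref{gamma} for this operator. Let $u_0$ be a nonzero, nonnegative finite measure with compact support. If $\ell_0$ and $\ell_\infty$ exist, then the conclusions of Theorems \ref{T:profile} and \ref{T:front} hold.
\end{theorem}

\begin{proof}
The kernel has the same scaling and satisfies \eqref{hk}; see \cite{CD}. For these operators (C1) is proved in \cite{CK}, for measure-valued data as well. We used the symmetry of the kernel only in the last step of Proposition \ref{P:local}. To replace that step, take $k$ as in \eqref{goodcube}. By \eqref{hk}, $\sG_11_Q\ge ce^{-(1+\alpha)\eps t}1_{Q_k}$. Averaging over the noise in $[0,1]$ gives
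\[
\|\xi_{t+1}\|_p\ge ce^{-(1+\alpha)\eps t}\,\|\av{Z_t1_{Q_k}}\|_p\ge c'e^{(g-(2+\alpha)\eps)t},
\]
which is enough.

It remains to treat the initial measure. We have $u_1\ge0$ and $\|u_1(x)\|_q\le K\,\E u_1(x)$ for each $q$, and $\E u_1(x)$ is comparable to $(1+|x|)^{-1-\alpha}$. The recursion in Proposition \ref{P:upper} can therefore start at time $1$, with finite initial values. The same bounds give \eqref{seed}. They also give $\P(\av{u_1}\ge m)>0$ for some $m>0$, so Proposition \ref{P:growth} applies from time $1$. The proofs of Theorems \ref{T:profile} and \ref{T:front} use nothing else about $u_0$.
\end{proof}

\end{document}
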